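\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gr}{\mathsf{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\clo}[1]{\langle #1\rangle}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\N}[1]{\mathit{#1}}
\newcommand{\T}[1]{\mathtt{#1}}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1.}}

\title{Context-Sensitivity of Unsafe Word Languages\\
at Order 4, and Its Failure at Order 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

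\begin{document}
\maketitle

\begin{abstract}
This paper asks up to which order the languages of unsafe higher-order
grammars are context-sensitive. For word languages the answer was known to be
positive up to order~3, and it was recently shown to be negative at order~7.
We first prove that every word language of order~4, and every tree language
of order~3, is context-sensitive. The proof combines non-idempotent
intersection types, inhabitation and genericity: a part of a sentential form
that adds no weight to a type derivation can be replaced by a term from a
finite list, so sentential forms of linear size suffice. We then give a word
language of order~6 that is not context-sensitive. Order~5 is the only order
left open.
\end{abstract}

\section{Introduction}

One way to measure a family of grammars is by the memory needed to recognize
its languages. The classical benchmark is nondeterministic linear space, which
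defines the context-sensitive languages. A grammar meets it whenever every
word has a derivation whose intermediate forms are not much longer than the
word. Derivations in higher-order grammars are far from having this property,
because they can build, copy and discard large functions without producing
anything. The aim of this paper is to find out when this silent work can be
compressed.

\topic{Higher-order grammars and safety}
The nonterminals of a higher-order grammar are simply typed and may take
functions as parameters~\cite{Damm}. Word grammars of order $0$, $1$ and $2$
generate the regular, context-free and indexed languages. A grammar is
\emph{safe}, roughly, if no argument contains a variable of lower order than
its own~\cite{KNU}. Safe grammars correspond to higher-order pushdown
automata~\cite{DG}. Unrestricted grammars, also called \emph{unsafe},
correspond to collapsible pushdown automata~\cite{HMOS} and model
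nondeterministic call-by-name programs. We never assume safety.

\topic{State of the Art}
Inaba and Maneth proved that safe languages of every order are
context-sensitive~\cite{IM,EIM}. Their method makes all intermediate results
linear in the size of the output. For word languages safety is no restriction
at order~2~\cite{AMO}. Kobayashi, Inaba and Tsukada went one order further:
using type-based transformations, they showed that unsafe tree languages of
order~2, and hence unsafe word languages of order~3, are
context-sensitive~\cite{KIT}. The question for higher orders stayed open (see
\emph{e.g.}~\cite{Parys20}). Already at order~4, the only upper bound we know
of is triply exponential time, which comes from reachability
analysis~\cite{KO}.

A recent preprint~\cite{Seven} answers the question for all orders together
negatively, with a $2$-EXPTIME-complete word language of order at most~7.
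These results leave orders $4$, $5$ and $6$ undecided.

\topic{Meaningfulness and Genericity}
Our method comes from the untyped setting. In a non-idempotent intersection
type system~\cite{Gardner,dC,BKV}, a derivation records each use of each
subterm. Kesner, Arrial and Guerrieri~\cite{KAG} characterize the meaningful
terms of the bang calculus by \emph{testable} typings, whose assumptions are
inhabited by closed terms. They show that testability passes from the
conclusion of a derivation to all of its judgments. Genericity follows:
a meaningless subterm is never typed in such a derivation, so anything can
take its place.

We use this scheme, though none of the theorems of~\cite{KAG}. Genericity
removes the parts of a sentential form that are never used. That is not
enough for a space bound, since a part can be used many times and still
contribute nothing. We therefore attach weights to types. Under inhabited
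assumptions the weights obey an inequality, and a term that attains equality
can be replaced by one of finitely many terms. Types that count productive
steps were used before, for unboundedness problems, by Parys~\cite{Parys17}.

\topic{Our Contributions}
Our main result is that all tree languages of order~3 and all word languages
of order~4 are context-sensitive (Theorem~\ref{t:upper}). As a second
contribution, we lower the order of the counterexample of~\cite{Seven}: some
tree language of order~5 and some word language of order~6 are not
context-sensitive (Corollary~\ref{c:lower}). The least order at which word
languages cease to be context-sensitive is therefore $5$ or $6$. We do not
determine which.

\topic{Roadmap}
Section~\ref{s:grammars} presents grammars and their type system.
Section~\ref{s:shallow} proves the weight inequality, and
Section~\ref{s:space} derives the linear space bound from it.
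Section~\ref{s:lower} treats order~6, and Section~\ref{s:conclusion}
concludes. The proofs omitted from Section~\ref{s:grammars} are in the
appendix.

\section{Higher-Order Grammars}\label{s:grammars}

\subsection{Syntax and Operational Semantics}

\textbf{Sorts} have the form $\kappa_1\to\dots\to\kappa_k\to\gr$ with
$k\geq0$. The \textbf{ground} sort $\gr$ has order $0$; any other sort has
order one more than the largest order of the $\kappa_i$. \textbf{First-order}
means of order exactly~$1$. A terminal $a$ of arity $r$ has sort
$\gr^r\to\gr$. We write $\pi$ for a finite tree over the terminals and
$|\pi|$ for its number of nodes. Trees are given to Turing machines in prefix
notation.

We work with $\eta$-long terms. Here $x$ ranges over sorted variables, $F$
over sorted nonterminals, and $B$ over finite sets of bodies:
\[
\textbf{(Terms)}\ \ t,u,s::=\lambda\vec x.B\qquad
\textbf{(Bodies)}\ \ m::=h\,t_1\cdots t_k\qquad
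\textbf{(Heads)}\ \ h::=x\mid a\mid F\mid t .
\]
If $x_i$ has sort $\kappa_i$, then $\lambda x_1\dots x_k.B$ has sort
$\kappa_1\to\dots\to\kappa_k\to\gr$. In a body, the number and sorts of the
\textbf{arguments} $t_i$ must match the sort of the head. The case $k=0$ is
allowed, so ground terms are written $\lambda.B$. The set $B$ is a
nondeterministic choice, and $\emptyset$ is failure. Variables occur only as
heads. Terms are taken up to $\alpha$-conversion, and $t\{u/x\}$ is
substitution. The \textbf{union} of terms $\lambda\vec x.B_i$ is
$\lambda\vec x.\bigcup_iB_i$.

A \textbf{grammar} $G$ has finitely many terminals and nonterminals, and a
ground start symbol $S$. Each nonterminal $F$ has a closed definition
$\df(F)$ of the same sort, in which no head is a term. The \textbf{order} of
$G$ is the largest order of a nonterminal. In a grammar of order at most~$3$,
all variables and arguments in the definitions have order at most~$2$.

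A \textbf{redex} is a body $h\,\vec t$ where $h$ is $\lambda\vec x.B$, or is
a nonterminal defined by $\lambda\vec x.B$. Its \textbf{contractum} is the set
$B\{\vec t/\vec x\}$. To \textbf{fire} a redex is to replace it, in the set
where it occurs, by the bodies of its contractum. A term without redexes is
\textbf{normal}. A closed term $\lambda.B$ \textbf{generates} $\pi$ in two
cases, read inductively:
\begin{itemize}
\item $\pi=a\,\pi_1\cdots\pi_r$, and $B$ contains a body $a\,t_1\cdots t_r$
such that each $t_i$ generates $\pi_i$;
\item $B$ contains a redex with contractum $B'$, and $\lambda.B'$ generates
$\pi$.
\end{itemize}
The language $L(G)$ is the set of trees generated by $\df(S)$.

A grammar with the usual applicative rules $F\,\vec x\to v$, rewritten
outermost first~\cite{KIT,AK}, is put in this format by $\eta$-expanding the
rules and collecting those of each nonterminal in a set. This changes neither
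the language nor the order. In a \textbf{word grammar} all terminals are
unary, except for an end marker. The \textbf{frontier} of a tree is the word
of its leaves.

\begin{theorem}[\cite{AK}]\label{t:AK}
Let $n\geq1$. Up to the empty word, the languages of word grammars of order
at most $n+1$ are exactly the frontier languages of grammars of order at most
$n$ whose terminals are one binary symbol and nullary letters.
\end{theorem}

\subsection{Quantitative Typing System}

A \textbf{type} of sort $\kappa_1\to\dots\to\kappa_k\to\gr$ has the form
$\sigma=(\M_1,\dots,\M_k)\Rightarrow\pi$, where $\pi$ is a tree and $\M_i$ is
a finite multiset of types of sort $\kappa_i$. Ground types are just trees.
The elements of the $\M_i$, counted with multiplicity, are the
\textbf{components} of $\sigma$. An \textbf{environment} $\Gamma$ maps
variables to finite multisets of types, almost all empty. Sums over
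$\gamma\in\Gamma$ count multiplicities, and $+$ is pointwise multiset union.
The rules are in Figure~\ref{f:types}; there is no weakening.

\begin{figure}[t]
\[
\frac{}{x:[\sigma]\vdash x:\sigma}\,(\mathsf{var})\qquad
\frac{}{\vdash a:([\pi_1],\dots,[\pi_r])\Rightarrow a\,\pi_1\cdots\pi_r}\,(\mathsf{ter})
\qquad
\frac{\vdash\df(F):\sigma}{\vdash F:\sigma}\,(\mathsf{nt})
\]
\[
\frac{\Gamma,\vec x:\vec\M\vdash m:\pi\qquad m\in B}
     {\Gamma\vdash\lambda\vec x.B:\vec\M\Rightarrow\pi}\,(\mathsf{abs})\qquad
\frac{\Gamma\vdash h:\vec\M\Rightarrow\pi\qquad
      (\Delta_{i,\tau}\vdash t_i:\tau)_{i\leq k,\ \tau\in\M_i}}
     {\Gamma+\sum_{i,\tau}\Delta_{i,\tau}\vdash h\,t_1\cdots t_k:\pi}\,(\mathsf{app})
\]
\caption{The type system. Rule $(\mathsf{app})$ has one \emph{argument
premise} for each component of the type of the head.}\label{f:types}
\end{figure}

We write $\Pi\triangleright\Gamma\vdash t:\sigma$ for a derivation, and call
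$(\Gamma;\sigma)$ a \textbf{typing} of $t$. The \textbf{size} $\sz(\Pi)$ is
the number of $(\mathsf{app})$ rules in $\Pi$. An occurrence of a body is
\textbf{typed} in $\Pi$ if it is the subject of at least one of them. We
write $t\sqsubseteq u$ if every typing of $t$ is a typing of $u$. A type is
\textbf{inhabited} if some closed term has it. The \textbf{norm} of
$\sigma=\vec\M\Rightarrow\pi$ is defined recursively by
\[
\nm\sigma=|\pi|-\sum_{\tau\text{ component of }\sigma}\nm\tau .
\]

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item\label{i:subst} \textbf{(Substitution)} The derivations for $t\{u/x\}$
are those obtained from a derivation for $t$ by replacing each axiom for $x$
with a derivation of the same type for $u$. Sizes add up. In particular,
substitution is monotone for $\sqsubseteq$ in both $t$ and $u$.
\item\label{i:fire} \textbf{(Reduction)} Firing a redex does not change the
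typings of a term. It turns a derivation $\Pi$ into one that uses only types
of $\Pi$ and is no larger. The new derivation is strictly smaller if the redex
is typed in $\Pi$.
\item\label{i:gen} \textbf{(Generation)} A closed ground term $t$ generates
$\pi$ iff $\vdash t:\pi$.
\item\label{i:cons} \textbf{(Conservation)} A derivation of
$\Gamma\vdash t:\sigma$ has exactly
$\nm\sigma-\sum_{\gamma\in\Gamma}\nm\gamma$ rules $(\mathsf{ter})$. Hence
$\nm\sigma\geq0$ for every inhabited $\sigma$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Typed Genericity]\label{l:generic}
Let $\Pi\triangleright\Gamma\vdash t:\sigma$. There are a normal term
$t'\sqsubseteq t$ and $\Pi'\triangleright\Gamma\vdash t':\sigma$ such that
$\sz(\Pi')\leq\sz(\Pi)$, every type of $\Pi'$ occurs in $\Pi$, and every body
of $t'$ is typed in $\Pi'$.
\end{lemma}
\begin{proof}
Fire typed redexes as long as there are any. This terminates by
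Lemma~\ref{l:basic}.\ref{i:fire}. Then delete all untyped bodies. The
derivation never inspects them, so it remains valid, and deleting bodies
creates no new typing.
\end{proof}

A first-order function may return one of its arguments without producing
anything. Such calls can be arbitrarily numerous, so we remove them first.

\begin{definition}
A type $\sigma$ is \textbf{productive} if its components are productive and,
in case $\sigma$ is first-order, $\nm\sigma\geq1$. A derivation is
\textbf{productive} if all its types are.
\end{definition}

\begin{proposition}\label{p:productive}
For every grammar of order at most~$3$ there is a grammar $G$ of order at
most~$3$ with the same language, such that $\vdash\df(S):\pi$ has a
productive derivation for every $\pi\in L(G)$.
\end{proposition}

\section{Shallowness = Testability + Constant Weight}\label{s:shallow}

In this section we identify the uses of a term that can be described by a
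finite amount of data. The norm alone does not do this, since a function with
no terminals can enlarge the output by calling its parameters repeatedly.

\begin{definition}
Call a type \textbf{open} if it has at least one component. The
\textbf{extent} of a type $\sigma$ of order at most~$2$ is
\[
e(\sigma)=\nm\sigma+\text{the number of open components of }\sigma .
\]
The type is \textbf{light} if $e(\sigma)\leq1$, and \textbf{heavy} otherwise.
The \textbf{weight} of a heavy type is $w(\sigma)=2e(\sigma)-3\geq1$.
\end{definition}

\begin{example}
The term $\lambda fx.\{f\,(\lambda.\{f\,(\lambda.\{x\})\})\}$ applies $f$
twice to $x$. For a unary $a$ and a nullary $b$, it has the productive type
\[
\bigl(\bigl[\,([b])\Rightarrow a\,b,\ \ ([a\,b])\Rightarrow a\,(a\,b)\,\bigr],\ [b]\bigr)
\Rightarrow a\,(a\,b).
\]
Its norm is $0$ and its extent is $2$, so it is heavy. A ground type $\pi$
has extent $|\pi|$.
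\end{example}

\begin{definition}
A typing $(\Gamma;\sigma)$ is \textbf{testable} if all its types have order
at most~$2$, and every type in $\Gamma$ is heavy and inhabited. We then put
$w(\Gamma)=\sum_{\gamma\in\Gamma}w(\gamma)$. A term is \textbf{shallow} if it
is normal, has at most one free variable, and has no chain of more than three
nested bodies.
\end{definition}

Since bodies are collected in sets, there are finitely many shallow terms up
to renaming, once the sorts of the term and of its free variable are fixed.

\begin{theorem}[Weight Inequality]\label{t:weight}
Let $\Pi\triangleright\Gamma\vdash t:\sigma$ be productive, with
$(\Gamma;\sigma)$ testable.
\begin{enumerate}
\item If $\sigma$ is light, then $\Gamma$ is empty. If $\sigma$ is heavy,
then $w(\Gamma)\leq w(\sigma)$, and equality implies that $\Gamma$ contains
exactly one type.
\item Suppose that $\sigma$ is light, or that it is heavy and
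$w(\Gamma)=w(\sigma)$. Then there is a shallow $t'\sqsubseteq t$ with a
productive derivation of $\Gamma\vdash t':\sigma$ of size at most $\sz(\Pi)$.
The free variables of $t'$ are those to which $\Gamma$ gives a type.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:generic} we may assume that $t=\lambda\vec x.B$ is normal and
that all its bodies are typed in $\Pi$. Call the free variables of $t$
\emph{external}. They have order at most~$2$, and the variables $\vec x$ have
order at most~$1$. Hence every other variable bound in $t$ is ground.

Let $\Psi$ be a subderivation of $\Pi$ ending in $(\mathsf{app})$. Its
\emph{height} is the largest number of nested $(\mathsf{app})$ rules in it.
Let $\gamma$ range over the types in the axioms of $\Psi$ for external
variables, and put
\begin{align*}
E(\Psi)&=\#\{\text{rules }(\mathsf{ter})\text{ in }\Psi\}
 +\#\{\text{axioms of }\Psi\text{ giving some }x_i\text{ an open type}\}
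 +\textstyle\sum_\gamma\nm\gamma,\\
W(\Psi)&=\textstyle\sum_\gamma w(\gamma).
\end{align*}
Each $\gamma$ belongs to $\Gamma$, so testability applies at every $\Psi$:
the type $\gamma$ is heavy, and $\nm\gamma\geq0$ by
Lemma~\ref{l:basic}.\ref{i:cons}. We prove the following by induction on
$\Psi$.
\begin{itemize}
\item[(a)] If $E(\Psi)=0$, the head is a variable and there is no argument
premise. If $E(\Psi)=1$, the height is at most~$2$.
\item[(b)] If $\Psi$ has an axiom for an external variable, then
$E(\Psi)\geq2$ and $W(\Psi)\leq2E(\Psi)-3$. In case of equality there is only
one such axiom, and the height is at most~$3$.
\end{itemize}
Let $\Psi_1,\dots,\Psi_p$ be the derivations of the bodies chosen in the
argument premises of $\Psi$, and write $E_i,W_i$ for their values. The
induction hypothesis (b) gives
\begin{equation}\label{e:ih}
W_i=0\ \text{ if }E_i\leq1,\qquad W_i<2E_i-2\ \text{ if }E_i\geq2 .
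\end{equation}
There are three cases.

\emph{The head is a non-external variable whose type is not open.} Then $p=0$
and $E(\Psi)=W(\Psi)=0$.

\emph{The head is a terminal, or some $x_i$ with an open type.} Then
$E(\Psi)=1+\sum E_i$ and $W(\Psi)=\sum W_i$. If $E(\Psi)=1$, all $E_i$ are
$0$ and the height is at most~$2$. If some $\Psi_i$ has an axiom for an
external variable, then $E(\Psi)\geq3$ and
$W(\Psi)\leq2\sum E_i-3<2E(\Psi)-3$.

\emph{The head is external, of type $\gamma$.} Let $O$ be the set of those
$i$ whose argument premise has an open type, so that
$e(\gamma)=\nm\gamma+|O|$. We claim that $E_i\geq1$ for $i\in O$. Otherwise,
by (a), $\Psi_i$ has a single axiom. As the type $\varphi$ of the premise is
open, this axiom is for a ground variable bound by the argument itself. Then
$\varphi$ is first-order and its only component equals its result, so
$\nm\varphi=0$. This contradicts productivity.

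It follows that $E(\Psi)=\nm\gamma+\sum E_i\geq e(\gamma)\geq2$. By
\eqref{e:ih},
\[
W(\Psi)=2\nm\gamma-3+\sum_{i\in O}(W_i+2)+\sum_{i\notin O}W_i
\ \leq\ 2\nm\gamma-3+2\sum_iE_i\ =\ 2E(\Psi)-3 .
\]
Equality forces $E_i=1$ for $i\in O$ and $E_i=0$ for $i\notin O$. In that
case no $\Psi_i$ has an axiom for an external variable, and each has height
at most~$2$. This proves (a) and (b).

Now let $\Psi$ be the premise of the last rule of $\Pi$. Its axioms for
$\vec x$ carry exactly the components of $\sigma$. By conservation,
$E(\Psi)=e(\sigma)$, and clearly $W(\Psi)=w(\Gamma)$. So item~1 follows
from~(b). Under the hypothesis of item~2, $\Psi$ has height at most~$3$ and
$\Gamma$ contains at most one type. Since every body of $t$ is typed, $t$ is
shallow and has the stated free variables.
\end{proof}

\section{From Genericity to Linear Space}\label{s:space}

We fix a grammar $G$ of order at most~$3$, as given by
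Proposition~\ref{p:productive}. We evaluate it with a Krivine machine that
copies its environments, and we shrink the state after each step.

\subsection{Closures and Instances}

Let $\mathcal K$ be the finite set of sorts of order at most~$2$ that occur in
$G$, closed under taking argument sorts. The set of \textbf{skeletons} is the
least set of terms, up to renaming, that
\begin{itemize}
\item contains the shallow terms whose sort, and that of their free variable,
lie in $\mathcal K$;
\item contains $\lambda.B$ whenever $\lambda\vec x.B$ is a definition of $G$
or a skeleton;
\item contains the arguments of the bodies of its members.
\end{itemize}
This set is finite. Let $K\geq1$ bound the number of free variables of a
skeleton and the number of arguments of its bodies.

A \textbf{closure} is a pair $c=\clo{s,\rho}$, where $s$ is a skeleton and
$\rho$ maps the free variables of $s$ to closures of the same sorts.
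Superfluous entries of $\rho$ are always dropped. A closure stands for the
closed term $s\{\rho\}$, and we apply $\sqsubseteq$ to closures accordingly.
It is also a tree over a finite alphabet, with children $\rho(z)$. We write
$|c|$ for its number of nodes, so $c$ takes $O(|c|)$ bits.

A \textbf{step} from a ground closure $c=\clo{\lambda.B,\rho}$ chooses a body
$h\,t_1\cdots t_k\in B$ and forms $c_i=\clo{t_i,\rho}$. Then:
\begin{itemize}
\item if $h$ is a terminal, it emits $h$ and returns $c_1,\dots,c_k$;
\item if $h$ is a nonterminal defined by $\lambda\vec x.B'$, it returns
$\clo{\lambda.B',\vec x\mapsto\vec c}$;
\item if $h$ is a variable and $\rho(h)=\clo{\lambda\vec x.B',\rho'}$, it
returns $\clo{\lambda.B',\rho'\cup(\vec x\mapsto\vec c)}$.
\end{itemize}
The returned closures have at most $(K+1)|c|$ nodes in total.

An \textbf{instance} of $\clo{s,\rho}$ of type $\sigma$ consists of a
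derivation of $\Gamma\vdash s:\sigma$ and, for each $z$ and each
$\gamma\in\Gamma(z)$, an instance of $\rho(z)$ of type $\gamma$. The latter
are its \textbf{immediate subinstances}. The size of an instance is the total
size of its derivations. It is productive if they all are, and it is light or
heavy, with the same weight, as its type is. By
Lemma~\ref{l:basic}.\ref{i:subst}, the types of the instances of $c$ are
those of the term $c$ stands for.

A productive instance of a ground closure, of type $\pi$, dictates a step:
take the body chosen by its last rule. Removing the $(\mathsf{app})$ rule for
this body and regrouping the rest gives productive instances of the returned
closures, of total size one less. Their types are the immediate subtrees of
$\pi$ if a terminal is emitted, and $\pi$ otherwise.

\subsection{Shrinking}

The light uses of a closure can be summarized by a finite amount of data. For
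$c=\clo{s,\rho}$ we define two terms by induction on $c$.
\begin{itemize}
\item $\widehat c$ is obtained from $s$ as follows, innermost bodies first:
beside each body $z\,\vec t$ with $z$ free in $s$, add the body
$\Theta(\rho(z))\,\vec t$.
\item $\Theta(c)$ is the union of all closed shallow terms
$u\sqsubseteq\widehat c$.
\end{itemize}
Thus $\Theta(c)$ is closed and shallow, and $\Theta(c)\sqsubseteq\widehat c$.
Both terms depend only on $s$ and on the values of $\Theta$ at the children of
$c$. They are therefore computed by a finite bottom-up tree automaton.

\begin{lemma}\label{l:theta}
Let $c=\clo{s,\rho}$. Let $I$ be a productive instance of $c$ of type
$\sigma$, with heavy immediate subinstances $I_1,\dots,I_p$.
\begin{enumerate}
\item $\Theta(c)\sqsubseteq\widehat c\,\{\rho\}\sqsubseteq c$.
\item There is a productive derivation of $\Gamma\vdash\widehat c:\sigma$ of
size at most $\sz(I)-\sum_j\sz(I_j)$, where $\Gamma$ lists the types of the
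$I_j$. The typing $(\Gamma;\sigma)$ is testable.
\item If $I$ is light, then $p=0$, and $\vdash\Theta(c):\sigma$ has a
productive derivation of size at most $\sz(I)$.
\end{enumerate}
Item~1 does not depend on the existence of $I$.
\end{lemma}
\begin{proof}
By induction on $c$. (1) The first inequality holds because $\Theta(c)$ is
closed and below $\widehat c$. For the second, $\Theta(\rho(z))\sqsubseteq
\rho(z)$, so each use of an added body can be replaced by a use of the
original one. (2) At each axiom for a variable $z$ whose subinstance is
light, use the added body instead, with the derivation for $\Theta(\rho(z))$
given by (3). The remaining types are heavy, and each is inhabited by the
corresponding $\rho(z)$. (3) Apply Theorem~\ref{t:weight} to the derivation
of (2).
\end{proof}

\begin{definition}
A subclosure $c=\clo{s,\rho}$ may be \textbf{shrunk} by two rules.
\begin{itemize}
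\item[(R1)] Replace $c$ by $\clo{\Theta(c),\emptyset}$.
\item[(R2)] Let $c'=\rho(z')=\clo{s',\rho'}$ and $c''=\rho'(z'')$, the free
variables of $s$ and $s'$ being taken disjoint. Replace $c$ by
$\clo{u,z''\mapsto c''}$, where $u$ is shallow, has no free variable other
than $z''$, and satisfies $u\sqsubseteq\widehat c\,\{\widehat{c'}/z'\}$.
\end{itemize}
\end{definition}

By Lemmas~\ref{l:theta}.1 and~\ref{l:basic}.\ref{i:subst}, both rules replace
a closure by one that is below it for $\sqsubseteq$. Neither increases the
number of nodes. The side condition of (R2) concerns terms from a finite set,
so it is given by a finite table.

\begin{theorem}[Linear Shrinking]\label{t:shrink}
Let a ground closure have a productive instance of type $\pi$ and size $n$.
Then it can be shrunk to a closure with at most $8(K+1)|\pi|$ nodes that has
a productive instance of type $\pi$ and size at most $n$.
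\end{theorem}

\begin{proof}
The given instance contains a finite family of instances of each node. Call a
node \emph{idle} if none of these is heavy. Call a non-idle node
\emph{transparent} if it has a child, its \emph{successor}, with the following
property: each heavy instance of the node has exactly one heavy immediate
subinstance, which is an instance of the successor and has the same weight.
Call the remaining nodes \emph{active}.

Suppose that an idle node has children. Apply (R1) to it. By
Lemma~\ref{l:theta}.3, each of its instances is replaced by a productive one
of the same type and no larger size.

Suppose that $c$ is transparent and that its successor $c'=\rho(z')$ is
transparent too, with successor $c''=\rho'(z'')$. Put
$v=\widehat c\,\{\widehat{c'}/z'\}$, and let $I$ be an instance of $c$ of
type $\sigma$.
\begin{itemize}
\item If $I$ is light, Lemma~\ref{l:theta} gives a productive derivation of
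$\vdash\widehat c:\sigma$, hence of $\vdash v:\sigma$, of size at most
$\sz(I)$.
\item If $I$ is heavy, let $I'$ be its heavy immediate subinstance, and let
$I''$, of type $\gamma$, be that of $I'$. Apply Lemma~\ref{l:theta}.2 to $I$
and to $I'$, and substitute. This gives a productive derivation of
$z'':[\gamma]\vdash v:\sigma$ of size at most $\sz(I)-\sz(I'')$. Its typing
is testable, and $w(\gamma)=w(\sigma)$.
\end{itemize}
In both cases Theorem~\ref{t:weight}.2 gives a shallow $u_I\sqsubseteq v$
with the same typing and a productive derivation that is no larger. Apply
(R2) with the union $u$ of all the $u_I$. Each $I$ is replaced by the
derivation for $u_I$, together with $I''$ if $I$ is heavy. Again types are
preserved and sizes do not increase.

Each of these two operations removes a node, so we eventually reach a closure
to which neither applies. It remains to bound its size. If the root is idle,
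it is the only node. Otherwise, let $\Phi(c)$ be the total weight of the
heavy instances of a node $c$. Thus $c$ is idle iff $\Phi(c)=0$. By
Lemma~\ref{l:theta}.2 and Theorem~\ref{t:weight}.1,
\[
\sum_{c'\text{ child of }c}\Phi(c')\leq\Phi(c).
\]
If equality holds, each heavy instance of $c$ has exactly one heavy immediate
subinstance, of the same weight. So an active node either satisfies the
strict inequality or has at least two non-idle children. By induction, the
subtree at a non-idle node $c$ contains at most $2\Phi(c)-1$ active nodes.

At the root, $\Phi=2|\pi|-3$, so there are fewer than $4|\pi|$ active nodes.
The successor of a transparent node is neither idle nor transparent, hence it
is active. So there are fewer than $8|\pi|$ non-idle nodes. Every idle node
is a child of one of them, and each has at most $K$ children.
\end{proof}

\begin{theorem}\label{t:upper}
Every tree language of order at most~$3$ and every word language of order at
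most~$4$ is in $\mathrm{NSPACE}(n)$, that is, context-sensitive.
\end{theorem}

\begin{proof}
We start with trees. The machine reads $\pi$ in prefix notation and keeps a
stack of ground closures, initially $\clo{\df(S),\emptyset}$. At any time it
may shrink a closure on the stack, or replace the top closure by the result
of a step. An emitted terminal must match the next input symbol. The returned
closures are pushed with the first one on top. The machine accepts when both
stack and input are exhausted. Each operation, including the computation of
$\Theta$, needs space linear in the size of the stack.

Shrinking creates no new type, so by Lemma~\ref{l:basic} every accepted tree
is in $L(G)$.

Conversely, let $\pi\in L(G)$. The initial closure has a productive instance
of type $\pi$. We maintain productive instances of the closures on the stack,
whose types are the pairwise disjoint subtrees of $\pi$ that remain to be
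read. The machine takes the step dictated by the top instance, and then
shrinks the returned closures as in Theorem~\ref{t:shrink}. The total size of
the instances decreases at each step, so the run ends by accepting. The stack
has at most $8(K+1)|\pi|$ nodes after shrinking, and at most $K+1$ times as
many in between. Hence the machine can be restricted to linear space.

For words, take the tree grammar given by Theorem~\ref{t:AK}. On an input of
length $n\geq1$, guess a tree with that frontier. It has $2n-1$ nodes, and we
run the machine above on it.
\end{proof}

\section{Failure of Context-Sensitivity at Order 6}\label{s:lower}

In this section we bound the threshold from the other side. That
context-sensitivity fails at some order is due to~\cite{Seven}; what we add
is the smaller order. We use the applicative format, with $\mid$ separating
alternative rules.

The grammar below stores numbers in registers that it cannot test. It guesses
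the outcome of each test, and a wrong guess loses an item that the output
needs. In the terminology of~\cite{KAG}, the register then becomes
meaningless. As there, it suffices to check meaningfulness at the end,
because it passes from the end of a run to all earlier stages.

\subsection{Multihead Automata}

We rely on two classical results. Every language in
$\mathrm{EXPTIME}=\bigcup_d\mathrm{DTIME}(2^{n^d})$ is accepted by a
nondeterministic two-way multihead automaton whose storage is a pushdown of
pushdowns~\cite{Engelfriet}. The language of a nondeterministic one-way
automaton with this storage is generated by a word grammar of
order~$2$~\cite{DG}.

Fix $A\in\mathrm{EXPTIME}$ and such a two-way automaton for it, with $c$
heads. Write an input $u$, with its two end markers, as $u_0\cdots u_m$, so
$m=|u|+1$. Let $\Delta$ consist of $\mathsf{left}$, $\mathsf{right}$ and the
tape symbols, including the markers. Define relations on $\{0,\dots,m\}$ by
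\[
R_{\mathsf{right}}=\{(p,p+1)\mid p<m\},\qquad
R_{\mathsf{left}}=R_{\mathsf{right}}^{-1},\qquad
R_a=\{(p,p)\mid u_p=a\}.
\]
A word over $\Delta\times\{1,\dots,c\}$ is \textbf{executable on $u$} if it
can be run from $(0,\dots,0)\in\{0,\dots,m\}^c$, where the letter
$(\delta,\ell)$ updates coordinate $\ell$ according to $R_\delta$. Let the
automaton read its head tests and moves as letters instead of performing
them. It becomes a one-way automaton. So there is a word grammar $H$ of order
at most~$2$ such that
\begin{equation}\label{e:control}
u\in A\quad\text{iff}\quad L(H)\text{ contains a word executable on }u .
\end{equation}

\subsection{The Grammar}

The terminals are $\T z$ of arity $0$, $\T b$ of arity $2$, $\T t$ of arity
$c$, and the unary symbols $\T s$, $\#$, $\$$, $\T d_{ij}$ for
$i,j\in\{0,1\}$, and $\delta\in\Delta$. We use the sorts
\[
\mathsf B=(\gr\to\gr)\to\gr,\quad
\mathsf C=\mathsf B^2\to\gr,\quad
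\mathsf Q=\mathsf B^{2c}\to\gr,\quad
\mathsf T=\mathsf C\to\mathsf B^2\to\gr,\quad
\mathsf E=\mathsf C\to\mathsf B^4\to\gr,
\]
of orders $2,3,3,4,4$. Variables are sorted as follows: $x:\gr$,
$f:\gr\to\gr$, $X,Y:\mathsf B$, $k:\mathsf C$, $g:\mathsf Q$, $r:\mathsf T$
and $e:\mathsf E$. We write $\mathbf X$ for $X^1_0X^1_1\cdots X^c_0X^c_1$ and
$\vec r$ for $(r_\delta)_{\delta\in\Delta}$. The nonterminals
$\N{Empty}:\mathsf B$ and $\N{None}:\mathsf T$ have no rule.
\begin{align*}
\N{Add}\,x\,X\,f&\to f\,x\mid X\,f\\
\N{Done}\,k\,X_0X_1Y_0Y_1&\to k\,Y_0Y_1\\
\N{Draw}_{ij}\,e\,k\,X_0X_1Y_0Y_1&\to X_i\,(\N{Put}_j\,e\,k\,X_0X_1Y_0Y_1)\\
\N{Put}_0\,e\,k\,X_0X_1Y_0Y_1\,x&\to e\,k\,X_0X_1\,(\N{Add}\,x\,Y_0)\,Y_1\\
\N{Put}_1\,e\,k\,X_0X_1Y_0Y_1\,x&\to e\,k\,X_0X_1\,Y_0\,(\N{Add}\,x\,Y_1)\\
\N{Or}\,e\,r\,k\,X_0X_1&\to e\,k\,X_0X_1\,\N{Empty}\,\N{Empty}\mid r\,k\,X_0X_1\\
\N{Act}_\ell\,r\,g\,\mathbf X&\to r\,(\N{Back}_\ell\,g\,\mathbf X)\,X^\ell_0X^\ell_1\\
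\N{Back}_\ell\,g\,\mathbf X\,Y_0Y_1&\to g\,\mathbf X[X^\ell_0X^\ell_1:=Y_0Y_1]\\
\N{Test}\,\mathbf X&\to\T t\,(\N{List}\,X^1_0X^1_1)\cdots(\N{List}\,X^c_0X^c_1)\\
\N{List}\,X_0X_1&\to\T z\mid\T b\,(X_0\,\N{Id})\,(\N{List}\,X_0X_1)
   \mid\T b\,(X_1\,\N{Id})\,(\N{List}\,X_0X_1)\\
\N{Id}\,x&\to x
\end{align*}
We lift $H$ by replacing $\gr$ with $\mathsf Q$ in its sorts. Each rule
$F\,\vec y\to v$ of $H$ becomes
$F^\dagger\,\vec r\,\vec y\,\mathbf X\to v^\dagger\,\mathbf X$. Here
$v^\dagger$ is $v$ with each nonterminal $F'$ replaced by
$F'^\dagger\,\vec r$, each letter $(\delta,\ell)$ by
$\N{Act}_\ell\,r_\delta$, and the end marker by $\N{Test}$. The remaining
rules are
\begin{align*}
S&\to\N{Read}\,\T z\,\N{Empty}\,\N{Done}\,\N{None}\cdots\N{None}\\
\N{Read}\,x\,X\,e\,\vec r&\to
   \#\,(\N{Read}\,(\T s\,x)\,(\N{Add}\,x\,X)\,e\,\vec r)
   \ \mid\ \T d_{ij}\,(\N{Read}\,x\,X\,(\N{Draw}_{ij}\,e)\,\vec r)\\
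&\quad\ \mid\ \delta\,(\N{Read}\,x\,X\,\N{Done}\,\vec r\,[r_\delta:=\N{Or}\,e\,r_\delta])
   \ \mid\ \$\,(S_H^\dagger\,\vec r\,\N{Empty}\,X\cdots\N{Empty}\,X),
\end{align*}
for all $i,j,\delta$, where $S_H$ is the start symbol of $H$. Every parameter
has order at most~$4$. So this grammar, $G_A$, has order~$5$.

The \textbf{item} $i$ is the tree $\T s^i\T z$. A \textbf{bag} is a term
built from $\N{Empty}$ by applying $\N{Add}$ to items, and its
\textbf{content} is the set of these items. Applied to $f$, a bag reduces to
$f\,x$ for any one item $x$ of its content, and otherwise gets stuck. A
\textbf{register} is a pair of bags with contents in $\{0,\dots,m-1\}$. It is
\textbf{meaningful} if the contents cover this set. It \textbf{represents}
$p$ if they partition it and the first content has $p$ elements.

The \textbf{script} of $(p,q)$ is the word of $m$ letters $\T d_{ij}$ whose
$n$-th letter has $i=0$ iff $n\leq p$, and $j=0$ iff $n\leq q$. Let
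\[
\Lambda=\T b\,\T z\,(\T b\,(\T s\,\T z)\,(\cdots(\T b\,(\T s^{m-1}\T z)\,\T z)\cdots))
\]
be the list of all $m$ items. The tree $\pi_u$ is a unary chain above
$\T t\,\Lambda\cdots\Lambda$. The chain reads $\#^m$; then, for each $\delta$
and each $(p,q)\in R_\delta$, the script of $(p,q)$ followed by $\delta$; and
finally $\$$. It is computable in polynomial time, and $|\pi_u|=O(m^2)$.

\begin{theorem}\label{t:lower}
For every $u$, one has $u\in A$ iff $\pi_u\in L(G_A)$.
\end{theorem}

\begin{proof}
The rules for $\N{Read}$ emit distinct terminals, so the chain of $\pi_u$
determines how they are applied. They lead to
$S_H^\dagger\,\vec r\,\mathbf X$, where each register represents $0$ and
$r_\delta$ is the choice between the scripts of the pairs in $R_\delta$.

Consider $v^\dagger\,\mathbf X$ for a closed ground term $v$ of $H$. If $v$
starts with a nonterminal, the reductions of $v^\dagger\,\mathbf X$ mirror
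those of $v$. If $v=(\delta,\ell)\,v'$, every reduction that does not get
stuck performs a \emph{move}, without emitting anything. It chooses
$(p,q)\in R_\delta$ and draws $m$ items from register $\ell$, namely $p$ from
the first bag and $m-p$ from the second. It puts $q$ of the drawn items in a
new first bag and the other $m-q$ in a new second bag. It then continues with
$v'^\dagger$ and the new register. If $v$ is the end marker, we reach
$\N{Test}\,\mathbf X$, which generates $\T t\,\Lambda\cdots\Lambda$ iff all
registers are meaningful.

Hence $\pi_u\in L(G_A)$ iff some word of $L(H)$ admits a sequence of moves
that ends with meaningful registers. A move never adds an item to a register.
So in such a sequence all registers are meaningful at all times.

Now let a register represent $p_0$, and apply a move with the pair $(p,q)$.
If the result is meaningful, the $m$ drawn items are distinct. Then
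$p\leq p_0$ and $m-p\leq m-p_0$, so $p=p_0$, and the result represents $q$.
Conversely, if $p=p_0$, the items can be drawn distinct, and the result
represents $q$. By induction on the word, the required sequence of moves
exists iff the word is executable on $u$. We conclude by~\eqref{e:control}.
\end{proof}

\begin{corollary}\label{c:lower}
Some tree language of order~$5$ and some word language of order~$6$ are
outside $\mathrm{DTIME}(2^{O(n)})$, and hence are not context-sensitive.
\end{corollary}
\begin{proof}
By the time hierarchy theorem, choose $A\in\mathrm{EXPTIME}$ outside
$\mathrm{DTIME}(2^{O(n^2)})$. Since $|\pi_u|=O(|u|^2)$,
Theorem~\ref{t:lower} puts $L(G_A)$ outside $\mathrm{DTIME}(2^{O(n)})$, which
contains $\mathrm{NSPACE}(n)$.

For words, replace each terminal $a$ of arity $r$ by a nonterminal that
builds a binary tree from a leaf $a$ followed by the $r$ arguments. The
frontiers are now the prefix notations of the trees of $L(G_A)$. By
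Theorem~\ref{t:AK} they form a word language of order~$6$.
\end{proof}

\section{Conclusion and Future Work}\label{s:conclusion}

Unsafe word languages are context-sensitive up to order~4, and need not be
from order~6 on. For tree languages the corresponding orders are $3$ and $5$.
The positive result rests on one inequality between weights of testable
typings, whose equality case leaves only finitely many terms.

Word languages of order~5, and tree languages of order~4, remain open, and
both of our arguments stop one order short of them. Theorem~\ref{t:weight}
needs the variables bound inside a normal term to be ground, which fails for
closures of order~3. The grammar $G_A$ needs to store and reuse scripts,
which have order~4.

Two smaller questions also remain. Our linear space machine consults finite
tables for $\sqsubseteq$. Their existence suffices for
Theorem~\ref{t:upper}, but we have not shown how to compute them from the
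grammar. We also do not know whether word languages of order~4 lie in
deterministic linear space and in NP, as the safe ones do~\cite{EIM}.

\appendix
\section{Proofs of Section~\ref{s:grammars}}

\subsection{Basic Properties of the Type System}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
(1) By induction on $t$. An occurrence of $x$ is a head, typed by one axiom
each time its body is typed.

(2) A derivation for a redex $h\,\vec t$ ends in $(\mathsf{app})$. Its head
premise comes, through $(\mathsf{abs})$ and possibly $(\mathsf{nt})$, from a
derivation of $\Gamma,\vec x:\vec\M\vdash m:\pi$ with $m\in B$. Its argument
premises type $\vec t$ with the elements of $\vec\M$. By (1), these data
correspond to a derivation for $m\{\vec t/\vec x\}$ with the same typing and
one $(\mathsf{app})$ rule less, and conversely. Do this wherever the redex is
typed. In the converse direction, the only possibly new type is that of the
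head, and its components occur in the given derivation. We use this remark
below.

(3) From left to right, use induction on generation and (2). From right to
left, use induction on the size of the derivation: the chosen body is closed,
so it has a terminal head or is a redex.

(4) By induction on the derivation, treating a body as having a ground type.
The type in $(\mathsf{ter})$ has norm $1$. The other rules preserve the
identity by the definition of the norm.
\end{proof}

\subsection{Productive Derivations}

To prove Proposition~\ref{p:productive}, we pass along with each parameter
its value in a finite model, a standard device (see \emph{e.g.}~\cite{SW}).
This value tells when a first-order call can be skipped. Let $G_0$ be the
given grammar.

\topic{The model}
Interpret $\gr$ as $\{0<1\}$ and the other sorts as monotone functions.
Terminals are constantly $0$, a set of bodies denotes the maximum of its
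elements, and nonterminals denote the least solution of their definitions.
We write $\val t_\nu$ for the value of $t$ under a valuation $\nu$. Let
$\varepsilon_i$ be the Boolean tuple with a single $1$, at position $i$. A
\emph{projection type at $i$} is
$([\,],\dots,[\pi],\dots,[\,])\Rightarrow\pi$, with $[\pi]$ at position $i$.

\begin{lemma}\label{l:model}
In any grammar, closed ground terms have value $0$. Let $h$ be a closed
first-order head. Every type of $h$ of norm $0$ is a projection type.
Moreover, $\val h(\varepsilon_i)=1$ iff $h$ has some projection type at $i$,
iff $h$ has all of them. We then say that $h$ \emph{projects at~$i$}.
\end{lemma}
\begin{proof}
The case of a terminal is immediate. Otherwise, unfold the nonterminals $n$
times and replace the remaining ones by $\lambda\vec x.\emptyset$. The value
and the set of types of a term are the suprema, over $n$, of those of these
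approximants. The approximants are simply typed and free of recursion, so
they have normal forms, with the same values and types. In a closed normal
term of order at most~$1$, each body either has a terminal head or is a bound
variable $y_i$. A body of the first kind has value $0$, and gives only types
of norm at least~$1$, by conservation. The body $y_i$ has value $1$ at
$\varepsilon_j$ iff $j=i$, and gives exactly the projection types at~$i$.
\end{proof}

\topic{The translation}
A \emph{signature} of $\kappa=\kappa_1\to\dots\to\kappa_k\to\gr$ is a tuple
$\vec d$ of values of sorts $\kappa_1,\dots,\kappa_k$, with $d_i=0$ whenever
$\kappa_i$ is ground. Define $\kappa^*$ by replacing each $\kappa_i$ with one
copy of $\kappa_i^*$ for each signature of $\kappa_i$. This preserves the
order. A sort of order at most~$1$ has a single signature and is unchanged.

Each variable $x$ and nonterminal $F$ of sort $\kappa$ is replaced by copies
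$x_{\vec d}$ and $F_{\vec d}$ of sort $\kappa^*$, one for each signature of
$\kappa$. Terminals are unchanged. Given $\nu$, we translate a term at a
signature to a term, and a body to a set of bodies:
\[
(\lambda\vec x.B)^\nu_{\vec d}=\lambda\vec x_*.\bigcup_{m\in B}m^{\nu[\vec x\mapsto\vec d]},
\qquad
(h\,t_1\cdots t_k)^\nu=\{h^\nu_{\vec d}\,(t_1)^\nu_*\cdots(t_k)^\nu_*\}
\ \cup\ \bigcup_{i\in J}B_i^\nu .
\]
The subscript $*$ lists all signatures. In the second equation,
$d_i=\val{t_i}_\nu$ if $t_i$ is not ground, and $d_i=0$ otherwise. The first
element is the \emph{main body}. The other ones are \emph{shortcuts}. If $h$
is first-order, then $J=\{i\mid\val h_\nu(\varepsilon_i)=1\}$, and
$B_i^\nu$ is the set of bodies of the translation of the ground term $t_i$.
If $h$ is not first-order, then $J=\emptyset$.

Let $G$ be the grammar with $\df(F_{\vec d})=\df(F)_{\vec d}$. It has the
same order as $G_0$. We write $m^*$ for the translation of a closed body.

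For closed $\vec t$ with values $\vec d$, an induction on $m$ gives
\[
(m\{\vec t/\vec x\})^\nu=m^{\nu[\vec x\mapsto\vec d]}\{\vec t_*/\vec x_*\}.
\]
Here $\vec d$ is a signature, by Lemma~\ref{l:model}. Consequently, if $m$ is
a closed redex, the contractum of the main body of $m^*$ is the translation
of the contractum of $m$. Proposition~\ref{p:productive} now follows from the
next lemma, applied to the bodies of $\df(S)$.

\begin{lemma}
Let $m$ be a closed body over $G_0$.
\begin{enumerate}
\item If some body of $m^*$ has type $\pi$, then so does $m$.
\item If $m$ has type $\pi$, then some body of $m^*$ has a productive
derivation of type $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=h\,t_1\cdots t_k$.

(1) We use induction on the size of the derivation, and then on $m$. If the
body is a shortcut from $t_i$, then $\vdash t_i:\pi$ by induction on $m$. As
$h$ projects at $i$, we get $\vdash m:\pi$. If it is the main body and $h$ is
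a terminal, apply the induction hypothesis to the arguments. Otherwise the
main body is a redex, and a body of its contractum has a smaller derivation.
By the induction hypothesis, a body of the contractum of $m$ has type $\pi$,
and hence so does $m$.

Before proving (2), we note a consequence of (1): if the translation of a
closed first-order head $h$ projects at $i$, then so does $h$. Add a fresh
nullary terminal $\star$, and apply $h$ to $\lambda.\{\star\}$ at position
$i$ and to $\lambda.\emptyset$ elsewhere. The main body of the translation
has type $\star$, so by (1) this body has type $\star$ too. As $\star$ occurs
neither in $h$ nor in $G_0$, the type given to $h$ is a projection type
at~$i$.

(2) We use induction on the size of the derivation. If $h$ is a terminal,
apply the induction hypothesis to the arguments; the type of $h$ has norm~$1$.

Otherwise $m$ is a redex, and a body of its contractum has a smaller
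derivation. By the induction hypothesis, a body of the contractum of the main
body of $m^*$ has a productive derivation of type $\pi$. Expanding it gives a
derivation $\Pi$ for the main body. By the proof of
Lemma~\ref{l:basic}.\ref{i:fire}, all types of $\Pi$ are productive, except
possibly the type $\sigma$ of the head, whose components are productive.

If $\sigma$ is productive, we are done. If not, $\sigma$ is first-order and
$\nm\sigma\leq0$. It is inhabited, so $\nm\sigma=0$, and by
Lemma~\ref{l:model} it is a projection type at some $i$. The only argument
premise of $\Pi$ is then a productive derivation of type $\pi$ for the
translation of $t_i$. By the consequence of (1) noted above, $h$ projects at
$i$. So the body chosen in that premise is a shortcut in $m^*$, and it has
the required derivation.
\end{proof}

\end{document}
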